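\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Fact}[Thm]{Fact}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rmq}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\bX}{\partial X}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\si}{\sigma}
\newcommand{\de}{\delta}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\GGG}{\textup{\textbf{GGG}}}

\begin{document}
\title{Harmonic maps and dentable spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Benoist and Hulin proved a Fatou theorem for bounded harmonic maps into proper
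CAT(0) spaces. We show that it holds for a complete CAT(0) space if and only if
this space is dentable, and that some CAT(0) spaces are not dentable. We also
treat $L^p$ boundary values, CAT(1) balls of radius less than $\pi/2$, and
sources with no geometric assumption.
\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

\begin{quotation}
We determine the target spaces for which harmonic maps obey the Fatou theorem.
\end{quotation}

\subsection{The Fatou theorem for harmonic maps}

As in \cite{BeH}, a Riemannian manifold $X$ is called \GGG\ when it is Gromov
hyperbolic and has bounded geometry and a spectral gap. The basic example is the
hyperbolic plane. We endow the Gromov boundary $\bX$ with a harmonic measure
$\si$. Our starting point is the main theorem of \cite{BeH}.

\begin{Fact}\label{facBH}{\bf (Benoist, Hulin)}
If $X$ is \GGG\ and $Y$ is a proper {\rm CAT(0)} space, bounded harmonic maps
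$X\to Y$ have non-tangential limits $\si$-almost everywhere, and taking these
limits identifies the set of such maps with $L^\infty(\bX,Y)$.
\end{Fact}

Harmonic maps are defined for all complete CAT(0) targets, and many useful
targets, such as $\R$-trees, non-discrete buildings or infinite dimensional
hyperbolic spaces, need not be proper. One would therefore like to delete the
word ``proper''. This turns out to be impossible. The exact condition is a
metric version of the Radon--Nikodym property of Banach spaces.

\subsection{Main results}

\begin{quotation}
Apart from the following one, the definitions are gathered in Section
\ref{secdef}.
\end{quotation}

\begin{Def}
A metric space $Y$ is \emph{admissible} if it is a complete CAT(0) space, or a
\emph{regular ball}, that is, a closed ball of radius $R<\pi/2$ in a complete
CAT(1) space.

It is \emph{dentable} if, for every $\eps>0$, every non-empty bounded closed
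convex set $C\subset Y$ contains a closed convex set $C'\neq C$, possibly empty,
with $\diam(C\smallsetminus C')\leq\eps$.
\end{Def}

\begin{Thm}\label{thmmain}
Let $X$ be a \GGG\ manifold and $Y$ be an admissible space.\\
$a)$ For $1<p\leq\infty$, each $\ph\in L^p(\bX,Y)$ is almost everywhere the
non-tangential limit of a unique harmonic map in the Hardy space $\HH^p(X,Y)$.\\
$b)$ The following are equivalent.
\begin{itemize}
\item[$(i)$] The space $Y$ is dentable.
\item[$(ii)$] Every bounded harmonic map $X\to Y$ has non-tangential limits
almost everywhere.
\item[$(iii)$] For all $1<p\leq\infty$, the maps in $\HH^p(X,Y)$ have
non-tangential limits almost everywhere, and these limits define a bijection
$$\beta:\HH^p(X,Y)\to L^p(\bX,Y).$$
\item[$(iv)$] Every harmonic map $X\to Y$ has a non-tangential limit at almost
every point of $\bX$ at which it is non-tangentially bounded.
\end{itemize}
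\end{Thm}

The range of $p$ is optimal, since the Poisson kernel shows that uniqueness
fails for $p=1$ and $Y=\R$. The next theorem decides dentability in the usual
cases.

\begin{Thm}\label{thmexamples}
$a)$ The following admissible spaces are dentable: proper spaces; spaces with
curvature bounded below in the sense of Alexandrov, of any dimension; complete
$\R$-trees and complete Euclidean buildings; piecewise Euclidean {\rm CAT(0)}
complexes with finitely many shapes of cells.\\
$b)$ There is a locally finite metric tree whose Euclidean cone is a complete
{\rm CAT(0)} space which is not dentable.\\
$c)$ There is a bounded harmonic map $h$ from the unit disk to a complete
{\rm CAT(0)} space such that no sequence $h(z_n)$ with $|z_n|\to1$ converges.
\end{Thm}

The geometry of $X$ is needed only to speak of non-tangential limits. With the
Martin boundary and fine limits, one can dispense with it.

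\begin{Thm}\label{thmgeneral}
Let $X$ be a Riemannian manifold with a Green function, $\bX$ be its Martin
boundary, and $Y$ be an admissible space. Let $1<p\leq\infty$.\\
$a)$ Each $\ph\in L^p(\bX,Y)$ is almost everywhere the fine limit of a unique map
in $\HH^p(X,Y)$.\\
$b)$ If $Y$ is dentable, the maps in $\HH^1(X,Y)$ have fine limits almost
everywhere, and these limits define a bijection
$\beta:\HH^p(X,Y)\to L^p(\bX,Y)$.\\
$c)$ If $Y$ is not dentable and $\si$ is not purely atomic, some bounded harmonic
map $X\to Y$ fails to have fine limits on a set of positive measure.
\end{Thm}

When $\si$ is purely atomic, which never happens for a \GGG\ manifold,
dentability is thus sufficient, but we do not give a necessary and sufficient
condition. Such a condition would have to involve more than $(\bX,\si)$ and $Y$.
Indeed, $\si$ is a Dirac mass both for $\R^3$, on which all bounded harmonic maps
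to CAT(0) spaces are constant \cite[Cor.~1.6]{ZZZ}, and for the following
manifold.

\begin{Thm}\label{thmliouville}
There is a complete Riemannian $3$-manifold on which all bounded harmonic
functions are constant, but which has a non-constant bounded harmonic map to a
complete {\rm CAT(0)} space.
\end{Thm}

\subsection{Main definitions}\label{secdef}

The manifold $X$ is connected, without boundary, of dimension at least $2$, and
not necessarily complete. We fix $o\in X$ and $y_0\in Y$. When $Y$ is a regular
ball, $y_0$ is its center. Our reference for CAT($\kappa$) spaces, cones and
complexes is \cite{BrH}.

\begin{Def}
A map $h:X\to Y$ is \emph{harmonic} if it is locally Lipschitz and minimizes the
Korevaar--Schoen energy \cite{KS} in a neighborhood of each point. For
$1\leq p<\infty$, the \emph{Hardy space} $\HH^p(X,Y)$ consists of the harmonic
maps such that $d(y_0,h)^p$ has a harmonic majorant. The space $\HH^\infty(X,Y)$
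consists of the bounded harmonic maps.
\end{Def}

We will see in Section \ref{secmaps} that this notion of harmonicity agrees with
that of \cite{BeH}.

We assume that $X$ has a Green function. Its Martin boundary $\bX$ then carries
the harmonic measures $\si_x$. We set $\si=\si_o$. One has
${\rm d}\si_x(\xi)=K_\xi(x)\dd\si(\xi)$, where the Martin kernel $K_\xi(x)$ is
bounded when $x$ stays in a compact set. The Poisson integral of $f\in L^1(\si)$
is $Pf(x):=\int f\dd\si_x$. For a \GGG\ manifold, the Martin and Gromov
boundaries coincide, by a theorem of Ancona \cite{Anc}.

\begin{Def}
A map $\bX\to Y$ is \emph{simple} if it is measurable with finite image. The
space $L^p(\bX,Y)$ consists of the classes of almost everywhere limits $\ph$ of
simple maps such that $d(y_0,\ph)\in L^p(\si)$.
\end{Def}

\begin{Def}
Almost every $\xi\in\bX$ is a minimal point. A set $E\subset X$ is \emph{thin} at
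such a point if $K_\xi{\bf 1}_E$ is dominated by a potential. The complements of
the thin sets form a filter, and a \emph{fine limit} at $\xi$ is a limit along
this filter.

When $X$ is \GGG, a \emph{tube} at $\xi$ is the $r$-neighborhood of a geodesic ray
$o\xi$, for some $r>0$. A map is \emph{non-tangentially bounded} at $\xi$ if it is
bounded on each tube. It has the \emph{non-tangential limit} $y$ if it tends to
$y$ at infinity in each tube.
\end{Def}

\subsection{Previous results}

The closest result is Fact \ref{facBH}, which is the case of Theorem
\ref{thmmain} where $Y$ is proper and CAT(0) and $p=\infty$. Earlier, Aviles,
Choi and Micallef \cite{ACM} had obtained non-tangential limits for maps into
convex balls of manifolds. For these smooth compact targets, the martingales with
prescribed limit of Kendall \cite{Ke90}, see also \cite{ALT}, give a probabilistic
counterpart of Theorem \ref{thmgeneral}.$a$. Sturm \cite{St} proved the
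convergence of bounded martingales in locally compact CAT(0) spaces.

For $Y=\R$, Theorem \ref{thmgeneral} comes from the Fatou--Na\"{\i}m--Doob
theorem, and property $(iv)$ is the local Fatou theorem of Privalov and
Calder\'on, proven on Gromov hyperbolic manifolds by Petit \cite{Pe}.

For a Banach space, the Fatou theorem is equivalent to the Radon--Nikodym
property, by Bukhvalov and Danilevich \cite{BD}. This property is equivalent to
dentability, by the work of Rieffel, Maynard, Huff, Davis and Phelps, see
\cite{DU}. That linear theory is the model for Theorem \ref{thmmain}.$b$. We borrow
from it the ideas of removing small slices by transfinite induction, and of
building divergent martingales in non-dentable sets.

Kendall showed that the Liouville property passes from functions to bounded
harmonic maps. This was extended to proper CAT(0) targets in \cite{KuS} and
\cite[Thm~1.1]{HLX}. Theorem \ref{thmgeneral}.$b$ extends it to dentable targets,
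and Theorem \ref{thmliouville} shows that it fails in general.

Our examples owe their mechanism to the ``rose'' of Monod \cite{Mo}, a bounded
complete CAT(0) space with no extreme point. The space in Theorem
\ref{thmexamples}.$b$ is a variant of this rose. Cones over expanders of large
girth, which we use for Theorem \ref{thmliouville}, were studied by Gromov
\cite{Gr} and Kondo \cite{Ko}.

\subsection{Strategy of proof}

Theorems \ref{thmmain} and \ref{thmgeneral} will follow from four propositions.
In all four, $X$ has a Green function and $Y$ is admissible. \emph{Each of them
holds for fine limits and, when $X$ is \GGG, also for non-tangential limits.}

\begin{Prop}\label{proboundary}{\bf (Existence of boundary values)}
Assume that $Y$ is dentable. Let $v\geq0$ be a harmonic function on $X$, and $h$
be a bounded harmonic map from the open set $\{v<1\}$ to $Y$. Then $h$ has a limit
$\ph(\xi)$ at almost every $\xi\in\bX$ at which $v$ tends to $0$. The map $\ph$ is
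measurable with separable image.
\end{Prop}

\begin{Prop}\label{proinjective}{\bf (Uniqueness)}
Let $1<p\leq\infty$. If $h,h'\in\HH^p(X,Y)$ have the same limit at almost every
point of $\bX$, then $h=h'$.
\end{Prop}

\begin{Prop}\label{propoisson}{\bf (The Poisson transform)}
Let $1\leq p\leq\infty$. For every $\ph\in L^p(\bX,Y)$, there is a map
$P\ph\in\HH^p(X,Y)$ with limit $\ph(\xi)$ at almost every $\xi$.
\end{Prop}

\begin{Prop}\label{prodivergent}{\bf (Maps without boundary values)}
Assume that $Y$ is not dentable, and let $S\subset\bX$ be the complement of the
set of atoms of $\si$. There is a bounded harmonic map $h:X\to Y$ which, at almost
every $\xi\in S$, has no limit and even no cluster value.
\end{Prop}

\subsection{Overview}

Chapter \ref{secprelim} collects the tools, among them a convex function $\Phi$ on
$Y\times Y$. A reader interested only in CAT(0) targets may take $\Phi=d$.

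Chapter \ref{secboundary} proves Propositions \ref{proboundary} and
\ref{proinjective}. We locate the limit of a harmonic map by means of a countable
well-ordered family of convex sets.

Chapter \ref{secpoisson} proves Proposition \ref{propoisson}. We start from simple
boundary data instead of continuous ones, and need no geometric estimate on the
Martin kernel.

Chapter \ref{secdivergent} proves Proposition \ref{prodivergent} and deduces
Theorems \ref{thmmain} and \ref{thmgeneral}. The main step is that a boundary value
can be replaced by fast oscillations between distant points, with little effect on
the Poisson transform.

Chapter \ref{secexamples} proves Theorems \ref{thmexamples} and
\ref{thmliouville}.

\section{Subharmonic functions and convex functions}\label{secprelim}

\begin{quotation}
This chapter provides what is needed to reduce questions on harmonic maps to
linear potential theory.
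\end{quotation}

\subsection{Fine limits}

We write $u^*(\xi)$ for the fine limit of a function $u$ at $\xi$. See \cite{Anc}
for the following fact.

\begin{Fact}\label{facFND}{\bf (Fatou, Na\"{\i}m, Doob)}
A superharmonic function $u\geq0$ has finite fine limits almost everywhere, $u^*$
is integrable, and $Pu^*\leq u$. For $f\in L^1(\si)$, one has $(Pf)^*=f$ almost
everywhere.
\end{Fact}

We fix an exhaustion of $X$ by smooth relatively compact domains $\Om_n$
containing $o$. We denote by $\om^n_x$ the harmonic measure on $\partial\Om_n$
seen from $x$.

\begin{Lem}\label{lemlinear}
$a)$ Let $u$ be subharmonic and $H$ be harmonic, with $0\leq u\leq H$. Then $u^*$
exists almost everywhere and $u\leq Pu^*+H-PH^*$. In particular, $u\leq Pu^*$ when
$u$ is bounded.\\
$b)$ For $f,g\in L^\infty(\si)$, one has $\int Pf\,Pg\dd\om^n_x\to P(fg)(x)$,
locally uniformly in $x$. In particular, if $s=P{\bf 1}_A$ for a measurable set
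$A$, then
\begin{equation}\label{eqns}
\textstyle\int s(1-s)\dd\om^n_x\longrightarrow0\quad\mbox{locally uniformly in $x$.}
\end{equation}
\end{Lem}

\begin{proof}
$a)$ Apply Fact \ref{facFND} to $H$ and to $H-u$.

$b)$ By polarization we may assume $f=g$. The function $u=(Pf)^2$ is subharmonic
and $u\leq P(f^2)$. Hence the functions $\int u\dd\om_x^n$ increase, locally
uniformly, to a harmonic function $H$ with $u\leq H\leq P(f^2)$. This forces
$H^*=f^2$, so that $H\geq P(f^2)$.
\end{proof}

\subsection{Convexity in the target}

In an admissible space, geodesics are unique and depend continuously on their
endpoints. Hence a closed set stable under midpoints is convex, and the closed
convex hull of a separable set is separable. The function $d(y_0,\cdot)^2$ is
strongly convex: along unit speed geodesics, its second derivative is at least $2$
in the CAT(0) case, and at least $2R\cot R$ in a regular ball.

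For regular balls, functions such as the one below go back to J\"ager and Kaul
\cite{JK} and Kendall \cite{Ke91}, and to Yokota \cite{Yo} in the singular case. We
include a short proof.

\begin{Lem}\label{lemgauge}
There exist $c_0>0$, $q\geq1$ and a symmetric convex function $\Phi$ on
$Y\times Y$, which is $1$-Lipschitz in each variable, such that
\begin{equation}\label{eqngauge}
c_0\,d^{\,q}\leq\Phi\leq d.
\end{equation}
When $Y$ is {\rm CAT(0)}, we take $\Phi=d$.
\end{Lem}

\begin{proof}
Let $Y$ be a regular ball. We set $\eta=\frac12\cos R$,
$k=\cos d(y_0,\cdot)-\eta\geq\eta$ and $\de=2\sin(d/2)$. Let $y_1(t)$, $y_2(t)$ be
geodesics with speeds $a_1$, $a_2$. We write $k_i(t)=k(y_i(t))$,
$\alpha_i=k_i'/k_i$ and $\de(t)=\de(y_1(t),y_2(t))$. Second derivatives are taken
in the sense of distributions.

One has $|\alpha_i|\leq a_i/\eta$. The CAT(1) inequality gives
$k_i''\leq-a_i^2(k_i+\eta)$, so that
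$$(-\log k_i)''\geq(1+\eta)a_i^2+\alpha_i^2 .$$
The Euclidean cone over $Y$ is CAT(0), and the squared distance between its points
$(r,y)$ and $(r',y')$ is $(r-r')^2+rr'\de(y,y')^2$. The midpoint of the two points
$(1,y_i(t\pm s))$ is $(\cos a_is,y_i(t))$. The convexity of the distance in the
cone gives
$$\de(t+s)+\de(t-s)\geq2\sqrt{\cos a_1s\,\cos a_2s}\;\de(t),$$
and hence $\de''\geq-\frac12(a_1^2+a_2^2)\,\de$. Where $\de>0$, the function
$F=\log(\de/\sqrt{k_1k_2})$ therefore satisfies
\begin{align*}
F''&\geq\tfrac\eta2(a_1^2+a_2^2)+\tfrac12(\alpha_1^2+\alpha_2^2)
-\big(F'+\tfrac12(\alpha_1+\alpha_2)\big)^2\\
&\geq\tfrac\eta2(a_1^2+a_2^2)-F'^2-|F'|\,(a_1+a_2)/\eta
\;\geq\;-(1+\eta^{-3})F'^2.
\end{align*}
Let $q=1+\eta^{-3}$. The non-negative continuous function
$(\de/\sqrt{k_1k_2})^q$ is convex where it is positive, and hence is convex. We
take for $\Phi(y,z)$ a small multiple of the Lipschitz function
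$\big(\de(y,z)/\sqrt{k(y)k(z)}\big)^q$.
\end{proof}

For a non-empty closed convex set $C\subset Y$, we set
$\Phi_C(y):=\inf_{z\in C}\Phi(y,z)$. This function is convex and $1$-Lipschitz, and
$c_0\,d(y,C)^q\leq\Phi_C(y)\leq d(y,C)$.

\begin{Lem}\label{lemnested}
A decreasing sequence of non-empty bounded closed convex sets $C_n\subset Y$ has a
non-empty intersection $C$, and $\Phi_C=\sup_n\Phi_{C_n}$.
\end{Lem}

\begin{proof}
The infima of $d(y_0,\cdot)^2$ on the sets $C_n$ increase to a finite limit. Choose
$z_n\in C_n$ achieving these infima up to $1/n$. Strong convexity, applied at the
midpoint of $z_n$ and $z_m$, shows that $(z_n)$ is a Cauchy sequence. Its limit lies
in $C$. Now, if $t>\sup_n\Phi_{C_n}(y)$, this first assertion applied to the sets
$\{z\in C_n\mid\Phi(y,z)\leq t\}$ gives $\Phi_C(y)\leq t$. The reverse inequality is
clear.
\end{proof}

\subsection{Harmonic maps}\label{secmaps}

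\begin{Fact}\label{facconvex}
If $h$ is a harmonic map to a complete {\rm CAT(1)} space $Z$, and $F:Z\to\R$ is
convex and Lipschitz, then $F\circ h$ is subharmonic.
\end{Fact}

For such targets this is due to Lytchak and Stadler \cite{LyS}. We recall the
argument, which works for any Riemannian source. The gradient flow $S_t$ of $F$ is
Lipschitz in $t$, does not increase $F$ nor small distances, and satisfies
$\frac{\rm d}{{\rm d}t}d(S_tz,w)^2\leq2(F(w)-F(S_tz))$ for $w$ near $S_tz$, see
\cite{OP}. Thus, for nearby points $z$, $z'$ and small $t\geq t'\geq0$,
$$d(S_tz,S_{t'}z')^2\leq d(z,z')^2-2(t-t')\big(F(S_tz)-F(S_{t'}z')\big).$$
Let $\chi\geq0$ be smooth with small support, and let
$h_\eps(x)=S_{\eps\chi(x)}h(x)$. The inequality above bounds the energy:
$E(h_\eps)\leq E(h)+2\eps\int(F\circ h_\eps)\,\Delta\chi$. By minimality this
integral is non-negative, and one lets $\eps$ go to $0$.

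\medskip
The space $Y\times Y$ is CAT(1), and the energy of a pair of maps is the sum of
their energies. Hence \emph{$\Phi(h,h')$ and $\Phi_C\circ h$ are subharmonic
whenever $h$ and $h'$ are harmonic maps to $Y$.}

\begin{Fact}\label{facdirichlet}
Let $Y$ be admissible.\\
$a)$ Let $\Om$ be a smooth relatively compact domain of $X$, and $b$ be a Lipschitz
map from a neighborhood of $\overline\Om$ to $Y$. There is a continuous map
$\overline\Om\to Y$, equal to $b$ on $\partial\Om$, which is harmonic and energy
minimizing on $\Om$.\\
$b)$ If $h$ is energy minimizing on a relatively compact ball $B(x,r)$, its
pointwise Lipschitz constant at $x$ is at most $M(1+\sup_{B(x,r)}d(y_0,h))$. Here
$M$ depends only on $\dim X$, on $r$, on a lower bound for the Ricci curvature on
this ball, and on $R$ when $Y$ is a regular ball.
\end{Fact}

For $a)$, see \cite{KS} and \cite[Prop.~4.3]{BeH} in the CAT(0) case, where any
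continuous map $b:\partial\Om\to Y$ is allowed, and Fuglede \cite{Fu}, after
Serbinowski, for regular balls. Part $b)$ follows from
\cite[Thms~1.4 and~1.7]{ZZZ}.

By the maximum principle for $\Phi(h,h')$, a harmonic map $h$ coincides on $\Om$
with the minimizer $h'$ that has the same boundary values. Hence harmonic maps
minimize the energy among all compactly supported variations, and $b)$ applies to
them.

\begin{Lem}\label{lemlimit}
A locally uniform limit $h$ of harmonic maps $h_n$ is harmonic.
\end{Lem}

\begin{proof}
By Fact \ref{facdirichlet}.$b$, the map $h$ is locally Lipschitz. Let $h'$ be given
by Fact \ref{facdirichlet}.$a$ with $b=h$. On $\Om$, one has
$\Phi(h_n,h')\leq\max_{\partial\Om}\Phi(h_n,h)\to0$, so that $h=h'$.
\end{proof}

\subsection{Non-tangential limits}

In this section $X$ is \GGG, and $(\cdot|\cdot)_x$ is the Gromov product seen from
$x$. We use three results from \cite{BeH}: Fact 2.1, Proposition 2.18 together with
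its proof, which follows Ancona \cite{Anc}, and Lemma 2.15.

\begin{Fact}\label{facGGG}
$a)$ For a positive harmonic function $H$ on $X$, the ratio $|\nabla H|/H$ is
bounded.\\
$b)$ A bounded Lipschitz superharmonic function $u$ has the non-tangential limit
$u^*(\xi)$ at almost every $\xi$.\\
$c)$ For all $\eps>0$, there is $\ell>0$ such that
$\si_x(\{\xi\mid(\xi|z)_x\geq\ell\})\leq\eps$ for all $x\in X$ and
$z\in X\cup\bX$.
\end{Fact}

Taking $z\in\bX$ in $c)$, one sees that $\si$ has no atom.

\begin{Lem}\label{lemNT}
Let $u$ be either a non-negative harmonic function, or the function $\Phi(h,h')$
with $h,h'\in\HH^1(X,Y)$. Then $u$ has the non-tangential limit $u^*$ almost
everywhere.
\end{Lem}

\begin{proof}
In the first case, apply Fact \ref{facGGG}.$b$ to the functions $\min(u,n)$, which
are Lipschitz by Fact \ref{facGGG}.$a$. In the second case, choose a harmonic
function $H\geq1+d(y_0,h)+d(y_0,h')$. Then $u\leq H$, and $|\nabla u|/H$ is bounded
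by Facts \ref{facdirichlet}.$b$ and \ref{facGGG}.$a$. Since $H\leq 2H-u$, the bounded
superharmonic functions $\min(2H-u,n)$ are Lipschitz. Apply Fact \ref{facGGG}.$b$ to
them, and the first case to $H$.
\end{proof}

\section{The boundary transform}\label{secboundary}

\begin{quotation}
We show that dentability forces boundary values to exist, and that boundary values
determine the map.
\end{quotation}

\subsection{Existence of boundary values}

\begin{proof}[Proof of Proposition \ref{proboundary}]
Let $U=\{v<1\}$, which we may assume non-empty, and $E=\{v^*=0\}$. The set $U$
belongs to the fine filter at the points of $E$. The closed convex hull $C_0$ of
$h(U)$ is bounded and separable. Let $D$ be its diameter.

\medskip
{\bf First step} {\it We attach a subharmonic function to each convex set.}

For a non-empty closed convex set $C\subset C_0$, we set
$$u_C:=\max(\Phi_C\circ h-2Dv,\,0)\ \mbox{ on $U$,}\qquad u_C:=0\ \mbox{ outside $U$.}$$
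This function is subharmonic on $U$ and vanishes on $\{v>1/2\}$. It is therefore
subharmonic on $X$, with values in $[0,D]$. By Lemma \ref{lemlinear}.$a$,
\begin{equation}\label{eqnuC}
u_C\leq Pu_C^* .
\end{equation}
Almost everywhere on $E$, the fine limit of $\Phi_C\circ h$ is $u_C^*$.

\medskip
{\bf Second step} {\it We cut $C_0$ into small pieces.}

Fix $\eps>0$. We define non-empty closed convex sets $C_\alpha$ by induction on the
countable ordinal $\alpha$. If $\diam C_\alpha\leq\eps$, we stop. Otherwise,
dentability gives a closed convex set $C_{\alpha+1}\subsetneq C_\alpha$, necessarily
non-empty, with $\diam(C_\alpha\smallsetminus C_{\alpha+1})\leq\eps$. At a limit
ordinal we take the intersection of the previous sets, which is non-empty by Lemma
\ref{lemnested}. In a separable metric space, a strictly decreasing well-ordered
family of closed sets is countable. Hence the process stops at a countable ordinal
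$\tau$.

Write $u_\alpha=u_{C_\alpha}$. For a limit ordinal $\alpha\leq\tau$, Lemma
\ref{lemnested} and \eqref{eqnuC} give
$$u_\alpha=\sup_{\alpha'<\alpha}u_{\alpha'}\leq P\big(\sup_{\alpha'<\alpha}u^*_{\alpha'}\big).$$
Taking fine limits, we get the following analog of a lemma of Neveu on
submartingales \cite{Ne}:
\begin{equation}\label{eqnneveu}
u^*_\alpha=\sup_{\alpha'<\alpha}u^*_{\alpha'}\quad\mbox{almost everywhere.}
\end{equation}

{\bf Third step} {\it The map $h$ approaches one of the pieces.}

At almost every $\xi\in E$, all the limits $u_\alpha^*(\xi)$ exist and satisfy
\eqref{eqnneveu}. Fix such a point. If $u^*_\tau(\xi)=0$, then $d(h,C_\tau)$ has fine
limit $0$ at $\xi$. Otherwise, consider the first ordinal at which the limit is
positive. It is not $0$, and by \eqref{eqnneveu} it is not a limit ordinal. Call it
$\alpha+1$. Along the fine filter, $d(h,C_\alpha)$ tends to $0$ while
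$d(h,C_{\alpha+1})$ stays away from $0$. Hence
$d(h,C_\alpha\smallsetminus C_{\alpha+1})$ tends to $0$.

In both cases, some set of the filter has an image of diameter at most $2\eps$.
Letting $\eps$ run through a sequence tending to $0$, we see that, for almost every
$\xi\in E$, the image of the fine filter is a Cauchy filter. Let $\ph(\xi)\in C_0$ be
its limit. For $y\in C_0$, one has $\Phi(y,\ph)=u^*_{\{y\}}$ almost everywhere on $E$.
Since $C_0$ is separable, \eqref{eqngauge} shows that $\ph$ is measurable.

\medskip
{\bf Fourth step} {\it We pass to non-tangential limits.}

Assume that $X$ is \GGG. On $U$, one has $\Phi(y,h)\leq Pu^*_{\{y\}}+2Dv$. We apply
Lemma \ref{lemNT} to the two harmonic functions on the right. For almost every
$\xi\in E$, each tube at $\xi$ is eventually in $U$, and
\begin{equation}\label{eqnlimsup}
\limsup_{x\to\xi}\Phi(y,h(x))\leq\Phi(y,\ph(\xi))
\end{equation}
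holds non-tangentially, for all $y$ in a fixed countable dense subset of $C_0$. We let
$y$ tend to $\ph(\xi)$. By \eqref{eqngauge}, $h(x)$ tends to $\ph(\xi)$.
\end{proof}

\subsection{Uniqueness}

\begin{proof}[Proof of Proposition \ref{proinjective}]
We may assume $p<\infty$. The subharmonic function $u=\Phi(h,h')$ satisfies $u^*=0$;
in the non-tangential case this follows from Lemma \ref{lemNT}. The function $u^p$ has
a harmonic majorant $H$. Since $p>1$, for each $\eps>0$ there is a constant $M_\eps$
such that $u\leq\eps H+M_\eps$. Lemma \ref{lemlinear}.$a$ gives $u\leq\eps(H-PH^*)$.
Hence $u=0$.
\end{proof}

\section{The Poisson transform}\label{secpoisson}

\begin{quotation}
We now solve the Dirichlet problem. Dentability plays no role here.
\end{quotation}

\subsection{Simple boundary data}

\begin{Lem}\label{lemsimple}
Every simple map $\ph:\bX\to Y$ is almost everywhere the fine limit of a unique
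bounded harmonic map $P\ph$. Every closed convex set $C$ that contains the image of
$\ph$ contains the image of $P\ph$. For two simple maps, one has
\begin{equation}\label{eqncontraction}
\Phi(P\ph,P\ph')\leq P\big(\Phi(\ph,\ph')\big).
\end{equation}
\end{Lem}

\begin{proof}
Let $y_1,\ldots,y_k$ be the values of $\ph$. We set $A_i=\ph^{-1}(y_i)$,
$s_i=P{\bf 1}_{A_i}$ and $D=2\max_id(y_0,y_i)$. Note that $\sum s_i=1$. If
$s_i(x)>1/2$ for some $i$, let $b(x)$ be the point of the segment $[y_0,y_i]$ at
distance $(2s_i(x)-1)\,d(y_0,y_i)$ from $y_0$. Otherwise let $b(x)=y_0$. The map
$b:X\to Y$ is locally Lipschitz and
$$d(y_i,b)\leq2D(1-s_i)\quad\mbox{for all $i$.}$$
Let $h_n$ be the harmonic map on $\Om_n$ equal to $b$ on $\partial\Om_n$. The maximum
principle gives
\begin{equation}\label{eqnbarrier}
\Phi(y_i,h_n)\leq2D(1-s_i)\quad\mbox{on $\overline\Om_n$.}
\end{equation}
Let $m\geq n$. On $\partial\Om_n$ one has, for all $i$,
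$$\Phi(h_n,h_m)\leq d(b,y_i)+\Phi(y_i,h_m)\leq4D(1-s_i).$$
We average these bounds with the weights $s_i$. By subharmonicity,
$$\Phi(h_n(x),h_m(x))\leq4D\sum_i\int s_i(1-s_i)\dd\om_x^n\quad\mbox{for $x\in\Om_n$.}$$
By \eqref{eqns} and Lemma \ref{lemlimit}, the maps $h_n$ converge locally uniformly to
a harmonic map $P\ph$. This map still satisfies \eqref{eqnbarrier}. It is therefore
bounded, with fine limit $y_i$ almost everywhere on $A_i$.

Uniqueness is given by Proposition \ref{proinjective}. The last two assertions follow
from Lemma \ref{lemlinear}.$a$, applied to $\Phi_C\circ P\ph$ and to
$\Phi(P\ph,P\ph')$.
\end{proof}

\subsection{Integrable boundary data}

\begin{proof}[Proof of Proposition \ref{propoisson}]
Choose simple maps $\ph_n$ such that $\int d(\ph_n,\ph)\dd\si$ tends to $0$. By
\eqref{eqncontraction}, \eqref{eqngauge} and the local boundedness of the Martin
kernel, the maps $P\ph_n$ converge locally uniformly to a harmonic map $h=P\ph$.
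Applying \eqref{eqncontraction} with a constant map and passing to the limit, we get
\begin{equation}\label{eqnjensen}
\Phi(y,h)\leq P\big(\Phi(y,\ph)\big)\quad\mbox{for all $y\in Y$.}
\end{equation}
When $Y$ is CAT(0), this bound and Jensen's inequality show that $h\in\HH^p(X,Y)$.
When $Y$ is a regular ball, $h$ is bounded.

The right-hand side of \eqref{eqnjensen} has the limit $\Phi(y,\ph)$ almost everywhere,
by Fact \ref{facFND} or Lemma \ref{lemNT}. Fix a countable set whose closure contains
almost all the values of $\ph$. At almost every $\xi$, the bound \eqref{eqnlimsup}
holds for all $y$ in this set, for the type of limit under consideration. As before,
$h$ tends to $\ph(\xi)$.
\end{proof}

\section{The role of dentability}\label{secdivergent}

\begin{quotation}
When $Y$ is not dentable, we obtain a map without boundary values as a limit of Poisson
transforms. We then prove the main theorems.
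\end{quotation}

\subsection{Oscillating boundary data}

We fix a bounded closed convex set $C\subset Y$, of diameter $D$. Maps $X\to C$ are
given the topology of locally uniform convergence. Recall that $\si$ has no atom in $S$.

\begin{Lem}\label{lemsplit}
Let $Z\subset C$, and let $y$ belong to the closed convex hull of $Z$. Let
$\ph:\bX\to C$ be a simple map equal to $y$ on a measurable set $A\subset S$. Then $P\ph$
is a limit of maps $P\ph'$, where $\ph'$ is simple, $\ph'=\ph$ outside $A$, and
$\ph'(A)\subset Z$.
\end{Lem}

\begin{proof}
{\bf First step} {\it We assume that $y$ is the midpoint of two distinct points of $Z$.}

Let $\gamma:[-1,1]\to C$ be the geodesic between these points. Since $\si$ has no atom in
$A$, successive halvings of $A$ give an orthogonal sequence $(r_k)$ in $L^2(\si)$, with
$r_k=\pm1$ on $A$ and $r_k=0$ elsewhere. The uniformly bounded harmonic functions $Pr_k$
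tend to $0$ pointwise, and hence locally uniformly.

The map $P(\gamma\circ r_k)$ takes its values in the image of $\gamma$. By Fact
\ref{facconvex}, applied to the functions $\pm\gamma^{-1}$ on this segment, it is the
composition of $\gamma$ with a bounded harmonic function. Looking at fine limits, we get
$P(\gamma\circ r_k)=\gamma\circ Pr_k$.

Let $\ph_k$ be equal to $\gamma\circ r_k$ on $A$ and to $\ph$ elsewhere. We set
$s=P{\bf 1}_A$ and $M=(D/c_0)^{1/q}$. The maps $\ph_k$ and $\ph$ agree outside $A$, so
that \eqref{eqncontraction} gives
$$d(P\ph_k,P\ph)\leq Ms^{1/q}.$$
On $A$, the map $\ph_k$ agrees with $\gamma\circ r_k$, and $\ph$ agrees with the constant
$y$. Hence
\begin{align*}
d(P\ph_k,P\ph)&\leq d(P\ph_k,\gamma\circ Pr_k)+d(\gamma\circ Pr_k,y)+d(y,P\ph)\\
&\leq2M(1-s)^{1/q}+D\,|Pr_k| .
\end{align*}
We use the better of these two bounds at each point of $\partial\Om_n$, noting that
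$\min(s,1-s)\leq2s(1-s)$. Subharmonicity and Jensen's inequality give, for $x\in\Om_n$,
$$\Phi(P\ph_k(x),P\ph(x))\leq2M\Big(\int2s(1-s)\dd\om_x^n\Big)^{1/q}
+D\max_{\partial\Om_n}|Pr_k| .$$
We let $k$, and then $n$, go to infinity. By \eqref{eqns}, $P\ph_k$ converges to $P\ph$.

\medskip
{\bf Second step} {\it We treat the general case.}

Let $W$ be the set of points $y\in C$ for which the conclusion holds for all $\ph$ and $A$
as in the statement. It contains $Z$. It is closed since, by \eqref{eqncontraction}, $P\ph$
depends continuously on the value taken on $A$. It is stable under midpoints. Indeed, if $y$
is the midpoint of $y^+,y^-\in W$, the first step allows us to replace $y$ by $y^+$ and $y^-$
on two complementary parts $A^+$ and $A^-$ of $A$. We then modify the map on $A^+$, and
finally on $A^-$. Each of these three operations changes the Poisson transform as little as we
wish. Thus $W$ contains the closed convex hull of $Z$.
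\end{proof}

\subsection{Maps without boundary values}

\begin{proof}[Proof of Proposition \ref{prodivergent}]
Since $Y$ is not dentable, there are $\eps>0$ and a non-empty bounded closed convex set $C$, of
diameter $D$, such that $\diam(C\smallsetminus C')>2\eps$ for all closed convex sets
$C'\subsetneq C$. In particular, for every $y\in C$, the closed convex hull of
$Z_y=\{z\in C\mid d(y,z)\geq\eps\}$ is $C$.

We introduce on $\partial\Om_n\times\bX$ the probability measure
$${\rm d}\nu_n(x,\xi)={\rm d}\si_x(\xi)\dd\om^n_o(x),$$
whose second marginal is $\si$. Let $\ph:\bX\to C$ be simple, with values $y_i$ on the sets
$A_i$, and let $s_i=P{\bf 1}_{A_i}$. By \eqref{eqncontraction}, one has
$\Phi(y_i,P\ph)\leq D(1-s_i)$. Hence
\begin{equation}\label{eqnnu}
c_0\int d(P\ph(x),\ph(\xi))^q\dd\nu_n\leq D\sum_i\int s_i(1-s_i)\dd\om_o^n\longrightarrow0 .
\end{equation}

{\bf First step} {\it We construct $h$.}

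We choose inductively simple maps $\ph_j:\bX\to C$ and increasing integers $n_j$, starting from a
constant map. Given $\ph_j$, we use \eqref{eqnnu} to choose $n_j$ such that
$$\int d(P\ph_j(x),\ph_j(\xi))\dd\nu_{n_j}\leq2^{-j}.$$
We then apply Lemma \ref{lemsplit} successively to each value $y$ of $\ph_j$, with
$A=S\cap\ph_j^{-1}(y)$ and $Z=Z_y$. This gives $\ph_{j+1}$ such that
\begin{equation}\label{eqnjump}
d(\ph_j,\ph_{j+1})\geq\eps\ \mbox{ on $S$,}\qquad
d(P\ph_j,P\ph_{j+1})\leq2^{-j}\ \mbox{ on $\overline\Om_{n_j}$.}
\end{equation}
The maps $P\ph_j$ converge to a harmonic map $h:X\to C$, and
\begin{equation}\label{eqnclose}
\int d(h(x),\ph_j(\xi))\dd\nu_{n_j}\leq3\cdot2^{-j}.
\end{equation}

{\bf Second step} {\it The map $h$ stays away from each point.}

Let $y\in C$, let $u=\Phi(y,h)$, and let $A\subset S$ be measurable. Using \eqref{eqnclose} and the
inequality $u\leq Pu^*$, we get
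\begin{align*}
\int_A\Phi(y,\ph_j)\dd\si&\leq\int{\bf 1}_A(\xi)\,u(x)\dd\nu_{n_j}+3\cdot2^{-j}\\
&\leq\int P{\bf 1}_A\;Pu^*\dd\om_o^{n_j}+3\cdot2^{-j}.
\end{align*}
By Lemma \ref{lemlinear}.$b$, the last line tends to $\int_Au^*\dd\si$. On the other hand,
\eqref{eqnjump} gives
$$\Phi(y,\ph_j)+\Phi(y,\ph_{j+1})\geq2\kappa\ \mbox{ on $S$,}\quad
\mbox{where }\kappa:=\tfrac12c_0(\eps/2)^q .$$
Thus $\int_Au^*\dd\si\geq\kappa\,\si(A)$ for all $A$, so that $u^*\geq\kappa$ almost everywhere on
$S$. When $X$ is \GGG, $u^*$ is also the non-tangential limit of $u$, by Lemma \ref{lemNT}.

We apply this to the points $y$ of a countable dense subset of $h(X)$. At almost every $\xi\in S$,
we obtain $\liminf_{x\to\xi}d(y,h(x))\geq\kappa$ for these points, and hence for all $y$ in the
closure of $h(X)$. No cluster value can exist.
\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorems \ref{thmgeneral} and \ref{thmmain}]
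In both theorems, part $a)$ follows from Propositions \ref{proinjective} and \ref{propoisson}.
Proposition \ref{prodivergent} gives Theorem \ref{thmgeneral}.$c$. It also gives
$(ii)\Rightarrow(i)$, since $S=\bX$ for a \GGG\ manifold. Each of $(iii)$ and $(iv)$ clearly implies
$(ii)$. From now on, we assume that $Y$ is dentable.

Let $h\in\HH^1(X,Y)$, and let $H$ be a harmonic majorant of $d(y_0,h)$. The harmonic function
$v_n=H-P(\min(H^*,n))$ is non-negative, and tends to $0$ almost everywhere on $\{H^*\leq n\}$. On
$\{v_n<1\}$, one has $d(y_0,h)<n+1$. By Proposition \ref{proboundary}, applied for all $n$, the map
$h$ has a limit $\beta h$ almost everywhere. If $h$ is bounded, so is $\beta h$. If $d(y_0,h)^p$ has a
harmonic majorant $H_p$, then $d(y_0,\beta h)^p\leq H_p^*$ is integrable. Thus $\beta$ maps $\HH^p$ to
$L^p$, and it is bijective by $a)$. This proves Theorem \ref{thmgeneral}.$b$ and
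$(i)\Rightarrow(iii)$.

It remains to prove $(iv)$. Let $h$ be any harmonic map, and let $\ell$ be given by Fact
\ref{facGGG}.$c$ with $\eps=1/2$. We consider the closed sets
$$E_n=\{\xi\in\bX\mid(\xi|o)_x\geq\ell\ \mbox{ for all $x$ such that }d(y_0,h(x))>n\}.$$
Here, as in \cite{BeH}, the Gromov product is extended to $\bX$ by upper limits. By hyperbolicity, the
set $\{x\mid(\xi|o)_x<\ell\}$ lies in a tube at $\xi$. Hence each point at which $h$ is
non-tangentially bounded belongs to some $E_n$. The harmonic function $v(x)=2(1-\si_x(E_n))$ tends to
$0$ almost everywhere on $E_n$. By the choice of $\ell$, one has $v(x)\geq1$ whenever $d(y_0,h(x))>n$.
Proposition \ref{proboundary} shows that $h$ has non-tangential limits almost everywhere on $E_n$.
\end{proof}

\begin{Rmq}
In Propositions \ref{proboundary} and \ref{propoisson}, we used only one property of non-tangential
limits: non-negative harmonic functions $H$ tend to $H^*$ almost everywhere. The limits in Theorem
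\ref{thmgeneral}.$b$ are therefore also attained along any family of approach regions with this
property, for instance along non-tangential cones in a bounded Lipschitz domain.
\end{Rmq}

\section{Examples}\label{secexamples}

\begin{quotation}
In this last chapter we prove Theorems \ref{thmexamples} and \ref{thmliouville}.
\end{quotation}

\subsection{Dentable spaces}

\begin{proof}[Proof of Theorem \ref{thmexamples}.$a$]
{\bf Proper spaces.} In a proper space, a bounded map has cluster values along every filter. Apply
Proposition \ref{prodivergent} to the hyperbolic plane.

\medskip
{\bf Trees and buildings.} We claim that there are a map $f:Y\to\R^n$ and a constant $M$ such that, in
suitable affine coordinates, the components of $f$ are convex and Lipschitz, and such that
\begin{equation}\label{eqnlight}
\diam K\leq M\diam f(K)\quad\mbox{for all connected sets $K\subset Y$.}
\end{equation}
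For a tree, take $f=d(y_0,\cdot)$ and $M=2$.

For a building, we follow Lang and Schlichenmaier \cite[Section~3]{LaS}. Let $f$ be the retraction
onto an apartment $\R^n$ centered at a chamber at infinity. Busemann functions of points of this
chamber provide the affine coordinates. The apartments asymptotic to the chamber cover $Y$, and $f$
maps each of them isometrically onto $\R^n$. Let $\gamma_y$ be the ray from $y$ to the center of the
chamber. It is shown in \cite{LaS} that there is $\mu>0$ such that
$$\gamma_y(t)=\gamma_{y'}(t)\quad\mbox{whenever $f(y)=f(y')$ and $t\geq\mu\,d(y,y')$.}$$
Let $r>\diam f(K)$ and $a\in f(K)$. For $y\in K$, choose $\bar y\in f^{-1}(a)$ with
$d(y,\bar y)\leq r$. The map $y\mapsto\gamma_{\bar y}(3\mu r)$ takes the same value at any two points
at distance at most $r$, so it is constant on $K$. This gives \eqref{eqnlight} with $M=2+6\mu$.

Now let $h$ be a bounded harmonic map from the hyperbolic plane to $Y$. The components of $f\circ h$
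are bounded, Lipschitz and subharmonic. By Fact \ref{facGGG}.$b$, they converge along almost every ray
from $o$. By \eqref{eqnlight}, so does $h$. Proposition \ref{prodivergent} shows that $Y$ is dentable.

\medskip
In the last two cases we use the definition. We fix $C$ and $\eps$, and we set $g=d(y_0,\cdot)^2$ and
$M=\sup_Cg$.

\medskip
{\bf Curvature bounded below.} The second derivatives of the functions $d(y,\cdot)^2$, for $y\in C$,
along unit speed geodesics of $C$ have a common upper bound. Since $g$ is strongly convex, there is
$\lambda>0$ such that all the functions $f_y=g-\lambda\,d(y,\cdot)^2$ are convex on $C$. Choose
$y\in C$ with $g(y)>M-\lambda\eps^2/4$. The closed convex set $C'=C\cap\{f_y\leq M-\lambda\eps^2/4\}$
does not contain $y$, and $C\smallsetminus C'\subset B(y,\eps/2)$.

\medskip
{\bf Complexes.} Choose $y_j\in C$ with $g(y_j)\to M$. Let $Y^{(k)}$ be the lowest skeleton such that
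$\liminf d(y_j,Y^{(k)})=0$. After extraction, there are points $z_j\in Y^{(k)}$ with $d(y_j,z_j)\to0$
that stay away from $Y^{(k-1)}$. Since there are finitely many shapes, the distance from $z_j$ to the
faces not containing it, measured in any cell containing it, has a positive lower bound. By
\cite[Thm~I.7.39]{BrH}, there is $\rho\in(0,\eps)$ such that each ball $B_j=B(z_j,\rho)$ is isometric
to the ball of radius $\rho$ around the apex of a Euclidean cone. We denote by $z\mapsto tz$ the
homotheties of this cone.

Let $L$ be a Lipschitz constant for $g$ on the union of these balls. The function
$$f_j(z)=g(z_j)+\lim_{t\to0^+}\frac{g(tz)-g(z_j)}{t}$$
is convex and $L$-Lipschitz on $B_j$, as a limit of such functions. Strong convexity gives
$f_j(z)\leq g(z)-d(z_j,z)^2$. Therefore the function $\max(f_j-M+\rho^2/4,\,0)$ on $C\cap B_j$
vanishes outside $B(z_j,\rho/2)$. Its extension by zero to $C$ is continuous and locally convex, hence
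convex. Let $C'$ be its zero set. One has $\diam(C\smallsetminus C')\leq\eps$. Since
$f_j(y_j)\geq g(y_j)-2L\,d(y_j,z_j)$, the point $y_j$ is not in $C'$ when $j$ is large.
\end{proof}

\subsection{Two concrete counterexamples}

We recall that the Euclidean cone over a complete CAT(1) space $N$ is a complete CAT(0) space, for the
distance given by
$$d\big((r,v),(r',v')\big)^2=r^2+r'^2-2rr'\cos\min(d_N(v,v'),\pi).$$

\begin{proof}[Proof of Theorem \ref{thmexamples}.$b$]
As in \cite{Mo}, we use angles that are square summable but not summable. Let $N$ be the rooted binary
tree whose edges between the generations $n$ and $n+1$ have length $a_n=1/(n+1)$. Set
$r_n=\prod_{i\geq n}\cos a_i\in(0,1)$. To a vertex $v$ of generation $n$ we associate the point
$y_v=(r_n,v)$ of the cone. It is the midpoint of the points associated to the two children of $v$. Let
$C$ be the closed convex hull of all these points.

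A closed convex set $C'\subsetneq C$ misses some point $y_v$. It then misses $y_w$ for a child $w$ of
$v$, and so on. It thus misses a point $y_w$ with $d_N(v,w)\geq\pi$. Hence
$\diam(C\smallsetminus C')\geq2r_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmexamples}.$c$]
For $t\geq0$, we set
$$w=t^2e^{t^4},\qquad m=\tfrac12w'=(t+2t^5)\,e^{t^4},\qquad f=\sqrt{w^2+m^2}.$$
The function $f$ is convex, because $w$ and $m$ are non-negative and convex. It extends to a smooth odd
function with $f'(0)=1$. Hence the metric ${\rm d}t^2+f(t)^2{\rm d}\theta^2$, in polar coordinates,
defines a Hadamard surface $N$. Let $Y$ be the cone over $N$. Away from the apex, it is a Riemannian
manifold with metric ${\rm d}r^2+r^2({\rm d}t^2+f^2{\rm d}\theta^2)$. We define $h$ on the unit disk by
$$h(e^{s(t)+i\theta})=(r(t),t,\theta),\qquad s(t)=-\int_t^\infty\frac1m,\qquad
\log r(t)=-\int_t^\infty\frac wm .$$
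Both integrals converge, since $w/m=t/(1+2t^4)$. The functions $s(t)-\log t$ and $r(t)$ extend to
smooth even functions, so that $h$ is smooth at the origin.

We denote by a dot the derivative in $s$, so that $\dot t=m$ and $\dot r=rw$. The harmonic map
equations for a rotationally symmetric map are
$$\ddot r=r\,(\dot t^{\,2}+f^2)\qquad\mbox{and}\qquad
\tfrac{\rm d}{{\rm d}s}(r^2\dot t\,)=r^2ff'.$$
Both sides of the first one equal $r(w^2+2m^2)$, and both sides of the second one equal
$r^2(ww'+mm')$. Being a smooth solution with values in a non-positively curved manifold, $h$ is locally
energy minimizing. It is bounded since $r\leq1$.

When $|z|\to1$, one has $r\to1$ and $t\to\infty$. Denoting by $y_0$ the apex, we get
$$\lim_{|z|\to1}d(y,h(z))=1+d(y,y_0)\quad\mbox{for all $y\in Y$.}$$
Hence no sequence $h(z_n)$ with $|z_n|\to1$ converges.
\end{proof}

\begin{Rmq}
All these sequences have $y_0$ as asymptotic center. Thus $h$ has the same weak boundary values as the
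constant map $y_0$, and one cannot save Fact \ref{facBH} by using weak limits.
\end{Rmq}

\subsection{A manifold with the Liouville property}

\begin{proof}[Proof of Theorem \ref{thmliouville}]
{\bf First step} {\it We construct $Y$.}

By \cite{LPS}, there are arbitrarily large $6$-regular non-bipartite Ramanujan graphs $G$ whose girth
is at least a fixed multiple of $\log|G|$, where $|G|$ is the number of vertices. After
$m(G)=O(\log|G|)$ steps, the law of the simple random walk on $G$ is within $1/4$ of the uniform law in
total variation, whatever its starting point.

Let $G_0$ be a point. We choose inductively such graphs $G_k$, so large that
$$a_k:=4\pi\,|G_{k-1}|/{\rm girth}(G_k)\qquad\mbox{satisfies}\qquad m(G_k)\,a_k^2\leq2^{-k}.$$
We give the length $a_k$ to the edges of $G_k$. A shortest cycle of $G_k$ is isometrically embedded and
has length $4\pi|G_{k-1}|$. It carries $|G_{k-1}|$ vertices at mutual distances at least $2\pi$, which
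we identify with the vertices of $G_{k-1}$. This defines finite metric graphs $N_k=N_{k-1}\cup G_k$,
with $N_0=G_0$. An embedded arc or cycle that leaves $N_{k-1}$ and comes back has length at least
$2\pi$. Hence $N_k$ has no cycle shorter than $2\pi$, so it is CAT(1), and the cone over $N_{k-1}$
embeds isometrically in the cone over $N_k$. The completion of the union of these cones is CAT(0). Let
$Y$ be its closed unit ball around the apex.

\medskip
{\bf Second step} {\it We construct a Markov chain.}

Starting from $G_0$, we perform $m(G_1)$ steps of the simple random walk on $G_1$, then $m(G_2)$ steps
on $G_2$, and so on. We group the six edges of $G_k$ at each vertex into three pairs, and we split each
step into two moves: the choice of a pair, then the choice of an edge in this pair. A state is thus a
vertex, or a vertex together with a pair. Let $V_n$ be the finite set of states that can be reached
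after $n$ moves; we regard these sets as disjoint. Each $v\in V_n$ has two or three equally likely
successors in $V_{n+1}$. Let $Q_n$ be the operator of averaging over these successors. The product of
the operators $Q_n$ corresponding to a given graph $G_k$ divides the oscillation of any function by at
least $2$.

To a state $v$ we associate the point $y_v\in Y$ that lies above the current vertex, at the following
distance from the apex. This distance is $\prod_k(\cos a_k)^{m(G_k)}>0$ at the start, and it is divided
by $\cos a_k$ whenever an edge of $G_k$ is crossed. Then either $v$ has three successors $w$, all with
$y_w=y_v$, or it has two successors $w$, $w'$ and $y_v$ is the midpoint of $y_w$ and $y_{w'}$.

\medskip
{\bf Third step} {\it We construct $X$.}

Let $\de_n=4^{-n}\de_0$, where $\de_0\in(0,1)$ will be chosen at the end. For each state $v$, let $J_v$
be a $3$-sphere with one open ball removed for each predecessor and each successor of $v$. We endow it
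with a metric which, near the boundary, is the product of the unit sphere $\mathbb S^2$ with an
interval. If one attaches half-infinite cylinders to $J_v$, one gets a parabolic manifold, on which
bounded harmonic functions are constant. By compactness, there is $L_n\geq1$ with the following
property for all $v\in V_n$: a harmonic function with values in $[0,1]$, on $J_v$ extended by cylinders
of length $L_n$, oscillates by at most $\de_n$ on $J_v$.

For each $v\in V_n$ and each successor $w$, we join $J_v$ to $J_w$ by a cylinder
$\mathbb S^2\times[0,l_n]$, where $l_n=L_n+1+L_{n+1}$. We get a complete connected manifold $(X,g)$.
Given numbers $1=\rho_0\leq\rho_1\leq\cdots$, let $\rho$ be a smooth function on $X$ that is equal to
$\rho_n$ on the $L_n$-neighborhood of $J_v$ for $v\in V_n$, and that is given by one non-decreasing
function of $t\in[0,l_n]$ on all the cylinders leaving the level $n$. The numbers
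$c_n=(\int_0^{l_n}{\rm d}t/\rho)^{-1}$ satisfy $\rho_n/l_n\leq c_n\leq\rho_n$. We can therefore choose
the $\rho_n$ inductively so that
\begin{equation}\label{eqnconductance}
|V_{n-1}|\,c_{n-1}\leq\de_n\,c_n .
\end{equation}
We endow $X$ with the complete metric $\rho^2g$. In dimension $3$, its harmonic functions are the
solutions of ${\rm div}_g(\rho\,\nabla_gu)=0$. We take for $\Om_n$ the interior of the union of the
pieces $J_v$ of level less than $n$ and of the cylinders leaving them.

Let $u:\overline\Om_{n+1}\to[0,1]$ be continuous, and harmonic on $\Om_{n+1}$. Let $v\in V_n$. For a
successor $w$ of $v$, denote by $u_{vw}$ the mean of $u$ on the sphere where the cylinder from $J_v$
meets $J_w$. On each cylinder, the spherical mean $\bar u$ satisfies $(\rho\,\bar u')'=0$. The flux of
$u$ through a cylinder leaving the level $n$ is thus $4\pi c_n$ times the difference of the means at
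its two ends. The total flux out of $J_v$ is zero, and by \eqref{eqnconductance} the incoming cylinders
contribute at most $4\pi\de_nc_n$ in absolute value. Since $u$ oscillates by at most $\de_n$ on $J_v$,
we get
\begin{equation}\label{eqnmean}
\big|\,u(x)-\mathop{\rm mean}_w\,u_{vw}\big|\leq2\de_n\quad\mbox{for all $x\in J_v$.}
\end{equation}

{\bf Fourth step} {\it Bounded harmonic functions are constant.}

Let $u:X\to[0,1]$ be harmonic. For $v\in V_n$, let $u_n(v)$ be its value at some point of $J_v$. By
\eqref{eqnmean}, one has $|u_n-Q_nu_{n+1}|\leq3\de_n$, and hence
$$|u_n-Q_n\cdots Q_{m-1}u_m|\leq4\de_n\quad\mbox{for all $m>n$.}$$
Letting $m$ go to infinity, we see that $u_n$ oscillates by at most $8\de_n$. Thus $u$ oscillates by at
most $10\de_n$ on $\partial\Om_n$. By the maximum principle, $u$ is constant.

\medskip
{\bf Fifth step} {\it We construct the harmonic map.}

Let $h_n:\overline\Om_n\to Y$ be the harmonic map equal to $y_v$ on $\partial\Om_n\cap J_v$ for each
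$v\in V_n$. For $y\in Y$, the function $d(y,h_{n+1})$ is bounded by the harmonic function with the same
boundary values, which takes its values in $[0,2]$. By \eqref{eqnmean}, for $v\in V_n$ and $x\in J_v$,
$$d(y,h_{n+1}(x))\leq\mathop{\rm mean}_w\,d(y,y_w)+4\de_n .$$
If $v$ has three successors, this gives $d(y_v,h_{n+1}(x))\leq4\de_n$. If it has two successors $w$,
$w'$, write $d(y_w,y_{w'})=2\ell\leq2$. The point $h_{n+1}(x)$ is then within $\ell+4\de_n$ of both
$y_w$ and $y_{w'}$, and the CAT(0) inequality gives
$$d(y_v,h_{n+1}(x))^2\leq(\ell+4\de_n)^2-\ell^2\leq25\,\de_n .$$
In both cases, $d(y_v,h_{n+1})\leq5\sqrt{\de_n}$ on $J_v$. By the maximum principle,
$d(h_n,h_{n+1})\leq5\sqrt{\de_n}$ on $\Om_n$. The maps $h_n$ thus converge to a bounded harmonic map
$h:X\to Y$, and $d(y_v,h)\leq10\sqrt{\de_0}$ on $J_v$ for every state $v$. The points $y_v$ are not all
equal and do not depend on $\de_0$. For $\de_0$ small enough, $h$ is not constant.
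\end{proof}

\end{document}
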